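\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\bu}{{\bf u}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{ex}[lemma]{Example}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{open}{Open problem}

\title{Optimal locally repairable codes of super-linear length\\ and large distance via rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A locally repairable code is {\it optimal} if it meets the Singleton-type bound of Gopalan, Huang, Simitci and Yekhanin. Optimal $q$-ary codes of distance $3$ and $4$ can be arbitrarily long, but the known lengths shrink to $q^{1+O(1/d)}$ as the distance $d$ grows. Xing and Yuan conjectured that this decay is unavoidable for linear codes in which every symbol is locally repairable.

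In this paper, we show that the decay can be avoided under information locality, the setting in which the bound was first proved. For every locality $r$ there is a constant $c>0$, independent of $d$, such that optimal codes of length $q^{1+c}$ exist for all distances up to $q^{c/4}$. This holds for infinitely many $q$, and the codes are linear over a subfield of $\F_q$. To our knowledge, they are the first optimal codes of fixed locality whose length is polynomially larger than $q$ while the distance is unbounded. For $r=1$ we determine the largest length to be $\Theta(q^2)$ for every $5\le d\le q+2$, and it is attained by $\F_q$-linear codes. The conjecture for all-symbol locality remains open. Our technique is to evaluate rational functions at points where the local parities force extra zeros.
\end{abstract}

\section{Introduction}
In a locally repairable code of locality $r$, a lost symbol can be rebuilt from $r$ other symbols. One may ask this of the information symbols ({\it information locality}) or of all symbols ({\it all-symbol locality}); see Section \ref{subsec:2.1}. A systematic code of length $n$, dimension $k$, minimum distance $d$ and information locality $r$ satisfies
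\begin{equation}\label{eq:singleton}
d\le n-k-\left\lceil \frac kr\right\rceil+2.
\end{equation}
This was proved for linear codes in \cite{GHSY12}, and for arbitrary systematic codes in \cite{FY14}. A code with equality in \eqref{eq:singleton} is called {\it optimal}. Optimal codes take the place of MDS codes in this theory, and a basic question is how long they can be over an alphabet of size $q$.

\subsection{Known results}
For information locality, the pyramid codes of \cite{HCL07} are optimal and have length $O(q)$. For all-symbol locality, Tamo and Barg \cite{TB14} reached length about $q$, and elliptic curves give length about $q+2\sqrt q$ \cite{LMX19}. All these constructions allow large distance.

Luo, Xing and Yuan \cite{LXY19} found optimal codes of unbounded length for $d=3,4$. They asked whether this can happen for every constant $d$, and whether a length much larger than $q$ is compatible with a distance proportional to the length. For linear codes with all-symbol locality and fixed $r$, Guruswami, Xing and Yuan \cite{GXY19} answered both questions negatively: $n=O(dq^{3+4/(d-4)})$ for $d\ge5$, and $d=O(q)$. They also constructed codes of length $\Omega(q^{1+1/\lfloor (d-3)/2\rfloor})$ for $d\le r+2$.

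What is left of the two questions is whether a length $q^{1+c}$ can survive as $d$ grows. Xing and Yuan \cite{XY18} obtained optimal codes from hypergraphs of large girth. Better hypergraphs improve the exponent for some small distances \cite{HTT24,Par26} and give a logarithmic factor in general \cite{ST19}. By the Moore bound, however, this method cannot go beyond $q^{1+O(1/d)}$, and it was conjectured in \cite{XY18} that no optimal code does. The conjecture is stated for linear codes with all-symbol locality.

Long optimal codes with information locality were built from packings and sparse hypergraphs by Cai and Schwartz \cite{CS20} and by Kong, Wang and Ge \cite{KWG20}. With one local parity per group, their exponents also tend to $1$ as $d$ grows. Quadratic length together with large distance was obtained in \cite{MQW26}, with $\Theta(q)$ local parities in each group. As far as we know, for fixed $r$ and either kind of locality, every known code meeting \eqref{eq:singleton} with $d\ge\log q$ has length $O(q)$.

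\subsection{Our result}
We show that, for information locality, the exponent stays bounded away from $1$ even when the distance is a power of $q$.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[{\rm (i)}] Let $r\ge1$, let $\ell>r$ be a prime and let $s\ge 8r\ell$ be an integer. Let $b\equiv1\pmod\ell$ be a prime power that is sufficiently large in terms of $s$, and put $q=b^s$. Then for all integers $k,d$ with
\[
1\le k\le q^{1+1/s^2}\qquad\text{and}\qquad 3\le d\le q^{1/(4s^2)},
\]
there is an optimal $\F_b$-linear $q$-ary code of dimension $k$, minimum distance $d$ and information locality $r$.
\item[{\rm (ii)}] Let $q$ be a prime power and let $5\le d\le q+2$. For every $1\le k\le q(q-1)/2$, there is an optimal $\F_q$-linear $[2k+d-2,k,d]$ code with information locality $1$. Conversely, every optimal $q$-ary code with information locality $1$, dimension $k\ge2$ and distance $d\ge5$, linear or not, has $k\le q^2+q+1$ and $d\le 2q+4$.
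\end{itemize}
\end{theorem}

\begin{rmk}
\begin{itemize}
\item[{\rm (i)}] By Bertrand's postulate we can take $\ell\le2r$ and $s\le16r^2$. Part (i) then gives length $n\ge q^{1+c}$ with $c=1/s^2\ge1/(256r^4)$, and distance $n^{\Omega_r(1)}$. It applies in every characteristic other than $\ell$, and so in characteristic $2$ when $r\ge2$. The constant $c$ is small, and earlier codes are longer when $d$ is small in terms of $r$. The point is that $c$ does not depend on $d$.
\item[{\rm (ii)}] The codes of part (ii) have the largest possible order of length and of distance at the same time.
\item[{\rm (iii)}] Theorem \ref{thm:main} does not settle the conjecture of \cite{XY18}. In our codes the $d-2$ global parity symbols need not be locally repairable, and the codes of part (i) are vector-linear (as in \cite{PD14}) rather than $\F_q$-linear. Appending a parity for every $r$ global symbols gives all-symbol locality $r$, at the price of missing \eqref{eq:singleton} by at most $\lceil (d-2)/r\rceil$.
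\end{itemize}
\end{rmk}

Here is the idea of part (i). We attach to a word a rational function over $\F_b$, and each global parity symbol consists of $s$ values of this function. The locators lie in $\F_{b^{s+1}}$, so there are about $b$ times more of them than in $\F_q$. Each nonzero symbol now contributes $s+1$ poles, while a vanishing global symbol seems to give only $s$ zeros. We place the evaluation points so that the local parities raise this number to $s+2$. Counting zeros and poles then disposes of all words with more than $s$ nonzero local symbols. Only words with at most $s$ such symbols remain, a bound independent of $d$, and we remove them by a random choice.

Several ingredients are known. Rational functions with locators of higher degree define generalized Goppa codes, whose link with weighted Hamming metrics appears in \cite{BS13}; the construction in part (ii) is of this kind. Restricting symbols to a subspace of a larger field is the idea of subspace subcodes \cite{HMS98}. That local parities on cosets of roots of unity supply some Reed--Solomon checks for free underlies \cite{TB14} and the cyclic codes of \cite{LXY19}. Those works use the free checks to obtain all-symbol locality. We spend them on a larger field of locators instead.

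\subsection{Open problems}
The main question is still the all-symbol case.
\begin{open}
Is there a constant $c>0$ such that optimal codes with all-symbol locality and length $q^{1+c}$ exist for arbitrarily large $d$?
\end{open}
For information locality, two gaps remain.
\begin{open}
For $r\ge2$, can the codes in Theorem \ref{thm:main}(i) be made $\F_q$-linear, and what is the best exponent?
\end{open}

\subsection{Organization of the paper}
Section 2 fixes the definitions and collects elementary facts on rational functions and finite fields. Section 3 gives a criterion for optimality and proves Theorem \ref{thm:main}. It ends with explicit $\F_q$-linear codes of any locality, super-linear length and distance close to $q$, which use several local parities per group.

\section{Preliminaries}
We write $[m]=\{1,\dots,m\}$, and $\wt(\bu)$ for the number of nonzero entries of a vector $\bu$.

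\subsection{Locally repairable codes}\label{subsec:2.1}
A code $C\subseteq\F_q^n$ is {\it systematic of dimension $k$} if the projection to its first $k$ coordinates is a bijection from $C$ onto $\F_q^k$. These coordinates are the {\it information symbols}. For a subfield $\F_b$ of $\F_q$, the code is {\it $\F_b$-linear} if it is an $\F_b$-subspace of $\F_q^n$. Its minimum distance is then the least weight of a nonzero codeword.

\begin{defn}
A systematic code has {\it information locality $r$} if each information symbol is, on the code, a function of at most $r$ other coordinates. It has {\it all-symbol locality $r$} if this holds for every coordinate.
\end{defn}

The codes of Theorem \ref{thm:main} have the same layout as pyramid codes.

\begin{defn}
A systematic code has {\it pyramid shape} if its information symbols are split into $\lceil k/r\rceil$ groups of size at most $r$, and each group has its own {\it local parity}. This is a further coordinate that depends only on the symbols of the group, and determines each of them when the others are known. The remaining $h=n-k-\lceil k/r\rceil$ coordinates are the {\it global symbols}.
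\end{defn}

A code of pyramid shape has information locality $r$. Changing one information symbol changes at most $h+2$ coordinates, so $d\le h+2$. The code is optimal exactly when $d=h+2$.

\subsection{Rational functions and traces}
Let $\Tr$ denote the trace from $\F_{b^{s+1}}$ to $\F_b$. A {\it hyperplane} of $\F_{b^{s+1}}$ is an $\F_b$-subspace of dimension $s$.

\begin{lemma}\label{lem:2.1}
\begin{itemize}
\item[{\rm (i)}] Let $x_1,\dots,x_N$ be distinct nonzero elements of a field, and let $a_1,\dots,a_N$ be elements of this field, not all zero. Then
\[
\sum_{i=1}^N\frac{a_i}{1-x_iY}=\frac{A(Y)}{\prod_{i=1}^N(1-x_iY)},
\]
where $A$ is a nonzero polynomial of degree less than $N$. If $\sum_ia_i=0$, then $A$ has at most $N-2$ nonzero roots.
\item[{\rm (ii)}] If $\zeta$ is a primitive $\ell$th root of unity, then $\sum_{a=0}^{\ell-1}(1-\zeta^aY)^{-1}=\ell/(1-Y^\ell)$.
\item[{\rm (iii)}] Let $x\in\F_{b^{s+1}}^*$, and let $U$ be a uniformly random hyperplane. The probability that $\Tr(xv)=0$ for all $v\in U$ is at most $b^{-s}$.
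\item[{\rm (iv)}] Let $\zeta\in\F_b$ have order $\ell$, let $b$ be large in terms of $\ell$ and $s$, and let $M\le b^{s+1}/(2\ell(s+1))$. Then there are $z_1,\dots,z_M\in\F_{b^{s+1}}^*$ such that the elements
\[
\zeta^jz_i^{b^\nu}\qquad(i\in[M],\ 0\le j<\ell,\ 0\le\nu\le s)
\]
are pairwise distinct.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $a_i\ne0$, then $A(1/x_i)\ne0$. Moreover, $A(0)=\sum_ia_i$.

(ii) Expand both sides as power series in $Y$.

(iii) Exactly one hyperplane has this property, and there are $(b^{s+1}-1)/(b-1)\ge b^s$ hyperplanes.

(iv) There are $(b^{s+1}-1)/\ell$ nonzero $\ell$th powers, and at most $2b^{(s+1)/2}$ elements lie in proper subfields containing $\F_b$. So we can choose the $z_i$ such that the powers $z_i^\ell$ have degree $s+1$ over $\F_b$ and are pairwise non-conjugate. If two of the displayed elements are equal, taking $\ell$th powers shows that they have the same $i$ and the same $\nu$. They then have the same $j$.
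\end{proof}

\section{Constructions}
We begin with a criterion for optimality and an upper bound for codes of pyramid shape. The two parts of Theorem \ref{thm:main} follow, and then a variant with several local parities.

\subsection{A general result}
Let $\F_b$ be a subfield of $\F_q$, and let $U_1,\dots,U_m$ be $\F_b$-vector spaces with $q$ elements each. Put
\begin{equation}\label{eq:L}
L=\Big\{\bu=(u_{ij})_{i\in[m],\,0\le j\le r}\ :\ u_{ij}\in U_i,\quad \sum_{j=0}^ru_{ij}=0\ \text{ for all } i\in[m]\Big\}.
\end{equation}
We call the entries with first index $i$ the $i$th {\it group}. In a word of $L$, each nonzero group has at least two nonzero entries.

\begin{lemma}\label{lem:criterion}
Let $\pi_1,\dots,\pi_h:L\to\F_q$ be $\F_b$-linear maps. Assume that every nonzero $\bu\in L$ is sent to zero by at most $\wt(\bu)-2$ of them. Then for every $1\le k\le mr$, there is an optimal $\F_b$-linear code of dimension $k$, distance $h+2$ and information locality $r$.
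\end{lemma}
\begin{proof}
Identify each $U_i$ with $\F_q$ as an $\F_b$-space. Keep $\lceil k/r\rceil$ groups and set the others to zero. If $r\nmid k$, also set $r\lceil k/r\rceil-k$ of the entries $u_{ij}$, $j\ge1$, of the last kept group to zero. Delete the entries that were set to zero. The remaining $u_{ij}$ with $j\ge1$ are $k$ information symbols, and the $u_{i0}$ are their local parities. Append the global symbols $\pi_1(\bu),\dots,\pi_h(\bu)$. This is a code of pyramid shape, and every nonzero codeword has weight at least $\wt(\bu)+h-(\wt(\bu)-2)=h+2$.
\end{proof}

\begin{lemma}\label{lem:upper}
An optimal $q$-ary code of pyramid shape with $k\ge2$ and $d\ge5$, linear or not, satisfies $k\le q^2+q+1$ and $d\le2q+4$.
\end{lemma}
\begin{proof}
Suppose that two distinct messages differ in at most two information symbols. Their codewords differ in at most four non-global coordinates. Since $d=h+2$, they agree in at most two global symbols.

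Apply this to the $1+k(q-1)$ messages of weight at most $1$. Their codewords are pairwise distinct on any three fixed global symbols, so $1+k(q-1)\le q^3$.

Now apply it to the $q^2$ messages supported on two fixed information symbols. By convexity, on each global symbol at least $q\binom q2$ pairs of their codewords agree. Hence $hq\binom q2\le2\binom{q^2}2$, that is, $h\le2(q+1)$.
\end{proof}

\begin{ex}\label{ex:pyramid}{\rm
Take $U_i=\F_q$, and choose distinct locators $x_{ij}\in\F_q^*$. Choose distinct $y_1,\dots,y_h\in\F_q^*$, none of them the inverse of a locator, and put
\[
\pi_\kappa(\bu)=\sum_{i,j}\frac{u_{ij}}{1-x_{ij}y_\kappa}.
\]
The entries of $\bu\in L$ sum to zero, so Lemma \ref{lem:2.1}(i) gives the hypothesis of Lemma \ref{lem:criterion}. This is essentially the pyramid construction. Its length is less than $q$ because the locators lie in $\F_q$. It also uses only the sum of all the local parity equations. The next construction uses each of them.
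}\end{ex}

\subsection{Proof of part (i) of Theorem \ref{thm:main}}
Throughout, $b$ is large in terms of $s$, and $C_1,C_2$ denote constants that depend only on $s$. Note that $r<\ell\le s/8$. Put
\[
h=d-2\le b^{1/(4s)},\qquad M=2\left\lceil b^{s+1/s}\right\rceil\le3b^{s+1/s}.
\]
Fix $\zeta\in\F_b$ of order $\ell$. Since $b$ is large, we can fix $z_1,\dots,z_M$ as in Lemma \ref{lem:2.1}(iv). Let $U_1,\dots,U_M$ be independent uniformly random hyperplanes of $\F_{b^{s+1}}$, and define $L$ by \eqref{eq:L} with $m=M$. Each $U_i$ has $b^s=q$ elements.

For $\bu\in L$, define
\[
f_\bu(Y)=\sum_{i=1}^M\sum_{j=0}^r\sum_{\nu=0}^s\frac{u_{ij}^{b^\nu}}{1-\zeta^jz_i^{b^\nu}Y}.
\]
The $z_i$ lie outside $\F_b$, so $f_\bu$ has no pole in $\F_b$. For $y\in\F_b$ we have
\begin{equation}\label{eq:trace}
f_\bu(y)=\sum_{i,j}\Tr\left(\frac{u_{ij}}{1-\zeta^jz_iy}\right)\in\F_b,
\end{equation}
and this value is $\F_b$-linear in $\bu$.

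\begin{lemma}\label{lem:f}
Let $\bu\in L$ have weight $w>0$. Then
\begin{itemize}
\item[{\rm (i)}] $f_\bu$ has at most $w(s+1)-2$ zeros in $\F_b^*$; and
\item[{\rm (ii)}] $\sum_{a=0}^{\ell-1}f_\bu(\zeta^ay)=0$ for every $y\in\F_b$.
\end{itemize}
\end{lemma}
\begin{proof}
The sum defining $f_\bu$ has $w(s+1)$ nonzero terms. Their poles are distinct, by the choice of the $z_i$ and because $r<\ell$. Their numerators add up to $\Tr(\sum_{i,j}u_{ij})=0$. So (i) follows from Lemma \ref{lem:2.1}(i). By \eqref{eq:trace} and Lemma \ref{lem:2.1}(ii), the sum in (ii) equals
\[
\sum_{i=1}^M\Tr\left(\frac{\ell}{1-z_i^\ell y^\ell}\sum_{j=0}^ru_{ij}\right)=0.\qedhere
\]
\end{proof}

We now define the global symbols. Fix elements $\alpha_\kappa,\beta_\kappa\in\F_b^*$, $\kappa\in[h]$, that lie in $2h$ distinct cosets of $\langle\zeta\rangle$. Put $s_0=s-2(\ell-1)$. Choose points $\gamma_{\kappa,\mu}$, for $\kappa\in[h]$ and $\mu\in[s_0]$, uniformly at random in $\F_b^*$, independently of each other and of the $U_i$. Identify $\F_b^s$ with $\F_q$, and put
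\[
\pi_\kappa(\bu)=\Big(\big(f_\bu(\zeta^a\alpha_\kappa)\big)_{a=1}^{\ell-1},\ \big(f_\bu(\zeta^a\beta_\kappa)\big)_{a=1}^{\ell-1},\ \big(f_\bu(\gamma_{\kappa,\mu})\big)_{\mu=1}^{s_0}\Big)\in\F_b^s.
\]
If $\pi_\kappa(\bu)=0$, then $f_\bu(\alpha_\kappa)=f_\bu(\beta_\kappa)=0$ as well, by Lemma \ref{lem:f}(ii). Thus
\begin{equation}\label{eq:zeros}
\pi_\kappa(\bu)=0\quad\Longrightarrow\quad f_\bu\ \text{ vanishes on }\ \alpha_\kappa\langle\zeta\rangle,\ \text{ on }\ \beta_\kappa\langle\zeta\rangle,\ \text{ and at }\ \gamma_{\kappa,1},\dots,\gamma_{\kappa,s_0}.
\end{equation}
This is a list of $2\ell+s_0=s+2$ points. Let $\mathcal D$ be the event that the $h(s+2)$ points listed for all $\kappa\in[h]$ are distinct. It fails with probability at most $h^2(s+2)^2/(b-1)$, which is less than $1/2$.

\medskip
{\bf Step 1.} Words of weight greater than $s$.

Assume that $\mathcal D$ holds, and let $\bu\in L$ have weight $w>s$. If $w-1$ of the maps $\pi_\kappa$ vanished at $\bu$, then by \eqref{eq:zeros} the number of zeros of $f_\bu$ in $\F_b^*$ would be at least
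\[
(w-1)(s+2)=w(s+1)-2+(w-s)>w(s+1)-2.
\]
This contradicts Lemma \ref{lem:f}(i). Hence at most $w-2$ of the maps vanish at $\bu$.

\medskip
{\bf Step 2.} Words of weight at most $s$.

A {\it pattern} consists of
\begin{itemize}
\item a set $I\subseteq[M]$ of $t\ge1$ groups;
\item sets $E_i\subseteq\{0,\dots,r\}$, $i\in I$, with $|E_i|\ge2$ and $w:=\sum_{i\in I}|E_i|\le s$; and
\item a set $J\subseteq[h]$ of size $w-1$.
\end{itemize}
Note that $t\le w/2$. Let $V$ be the space of words of $L$ supported on $\{(i,j):i\in I,\ j\in E_i\}$. It has dimension $(w-t)s$ over $\F_b$. The pattern is {\it bad} if some nonzero $\bu\in V$ has $\pi_\kappa(\bu)=0$ for all $\kappa\in J$.

Fix a pattern. Let $S$ be the union of the cosets $\alpha_\kappa\langle\zeta\rangle$ and $\beta_\kappa\langle\zeta\rangle$ with $\kappa\in J$. There are $Z=2(w-1)$ of these cosets, so $|S|=\ell Z$. Let $V_0$ be the space of $\bu\in V$ such that $f_\bu$ vanishes on $S$. It depends only on the $U_i$. The next lemma says that, on average, the cosets impose as many conditions as they can.

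\begin{lemma}\label{lem:cosets}
The expected size of $V_0$ is at most $2\,b^{(w-t)s-(\ell-1)Z}$.
\end{lemma}
\begin{proof}
Let $W$ be the space of functions $S\to\F_b$ that sum to zero on each of the $Z$ cosets. It has dimension $(\ell-1)Z$. By Lemma \ref{lem:f}(ii), restricting $f_\bu$ to $S$ defines a linear map $\ev:V\to W$, and its kernel is $V_0$. Let $A$ be the number of linear functionals on $W$ that vanish on $\ev(V)$. Then $A=|W|/|\ev(V)|$, and hence
\[
|V_0|=A\cdot b^{(w-t)s-(\ell-1)Z}.
\]
It suffices to show that the expectation of $A$ is at most $2$.

For $i\in I$, put $j_i=\min E_i$. The differences $j-j_i$ with $j\in E_i\setminus\{j_i\}$ are $|E_i|-1$ distinct elements of $[r]$. Over all $i\in I$ there are $w-t$ of them. So there is an $a\in[r]$ such that the set $I'=\{i\in I:j_i+a\in E_i\}$ satisfies
\begin{equation}\label{eq:Iprime}
s|I'|\ge\frac{s(w-t)}r\ge\frac{sw}{2r}\ge4\ell w>2\ell Z.
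\end{equation}

Fix a nonzero functional on $W$. It has the form $g\mapsto\sum_{y\in S}\lambda(y)g(y)$, where $\lambda:S\to\F_b$ is non-constant on at least one coset. Put
\[
R(X)=\sum_{y\in S}\frac{\lambda(y)}{1-yX},\qquad
\Delta(X)=R(\zeta^aX)-R(X)=\sum_{y\in S}\frac{\lambda(\zeta^{-a}y)-\lambda(y)}{1-yX}.
\]
Since $\ell$ is prime and $1\le a<\ell$, the element $\zeta^a$ generates $\langle\zeta\rangle$. Hence the numerators in the last sum are not all zero. By Lemma \ref{lem:2.1}(i), $\Delta$ is a nonzero element of $\F_b(X)$ with fewer than $\ell Z$ zeros outside $\F_b$.

For $i\in I'$, put $x_i=\Delta(\zeta^{j_i}z_i)$. These elements do not depend on the random choices. If $x_i=0$, then $\Delta$ vanishes at all $s+1$ conjugates of $\zeta^{j_i}z_i$. These conjugates lie outside $\F_b$, and they are different for different $i$. So the number $N_0$ of $i\in I'$ with $x_i=0$ satisfies $sN_0<\ell Z$. By \eqref{eq:Iprime}, the number $N_1$ of $i\in I'$ with $x_i\ne0$ satisfies $sN_1>\ell Z$.

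By \eqref{eq:trace}, the value of our functional at $\ev(\bu)$ is $\sum_{i,j}\Tr\big(u_{ij}R(\zeta^jz_i)\big)$. Let $i\in I'$ and $v\in U_i$. Take the word $\bu\in V$ with $u_{i,j_i+a}=v$, $u_{i,j_i}=-v$ and all other entries zero. The value is then $\Tr(vx_i)$. So the functional can vanish on $\ev(V)$ only if $\Tr(vx_i)=0$ for all $i\in I'$ and all $v\in U_i$. The $U_i$ are independent, so by Lemma \ref{lem:2.1}(iii) this has probability at most $b^{-sN_1}<b^{-\ell Z}$.

There are fewer than $b^{\ell Z}$ nonzero functionals on $W$. Adding the zero functional, we see that the expectation of $A$ is at most $2$.
\end{proof}

\begin{lemma}\label{lem:bad}
A pattern with $t$ groups is bad with probability at most $C_1b^{-(t-1)s-1}$.
\end{lemma}
\begin{proof}
Condition on the $U_i$. Let $B$ be the number of nonzero $\bu\in V_0$ with $f_\bu(\gamma_{\kappa,\mu})=0$ for all $\kappa\in J$ and $\mu\in[s_0]$. By Lemma \ref{lem:f}(i), the function $f_\bu$ of a nonzero $\bu\in V_0$ has at most $s(s+1)$ zeros in $\F_b^*$. The $(w-1)s_0\le s^2$ points $\gamma_{\kappa,\mu}$ are independent and uniform. So the conditional expectation of $B$ is at most
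\[
|V_0|\left(\frac{s(s+1)}{b-1}\right)^{(w-1)s_0}\le|V_0|\,\big(2s(s+1)\big)^{s^2}\,b^{-(w-1)s_0}.
\]
We have $(\ell-1)Z+(w-1)s_0=(w-1)s$. Averaging over the $U_i$ and using Lemma \ref{lem:cosets}, we find that the expectation of $B$ is at most
\[
2\big(2s(s+1)\big)^{s^2}\,b^{(w-t)s-(w-1)s}=2\big(2s(s+1)\big)^{s^2}\,b^{-(t-1)s}.
\]
Suppose that the pattern is bad. By \eqref{eq:zeros}, some word is counted by $B$, and so are its nonzero multiples over $\F_b$. Thus $B\ge b-1\ge b/2$, and Markov's inequality gives the claim.
\end{proof}

{\bf Step 3.} Removing the bad patterns.

For each $t\le s/2$, there are at most $M^t2^{\ell s}h^s$ patterns with $t$ groups. We have $h^s\le b^{1/4}$ and
\[
(M/b^s)^{t-1}\le3^sb^{(t-1)/s}\le3^sb^{1/2}.
\]
By Lemma \ref{lem:bad}, the expected number of bad patterns is therefore at most
\[
\sum_{1\le t\le s/2}C_12^{\ell s}\,M\,(M/b^s)^{t-1}\,b^{1/4}\,b^{-1}\le C_2Mb^{-1/4}<M/4.
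\]
By Markov's inequality, the probability that there are more than $M/2$ bad patterns is less than $1/2$. So we can fix an outcome in which $\mathcal D$ holds and at most $M/2$ patterns are bad.

Discard one group from the set $I$ of each bad pattern. At least $M/2\ge q^{1+1/s^2}$ groups remain. Let $\bu$ be a nonzero word supported on the remaining groups, and let $w=\wt(\bu)$. Suppose that $w-1$ of the maps $\pi_\kappa$ vanish at $\bu$. By Step 1, $w\le s$. Then the support of $\bu$ and these $w-1$ indices form a bad pattern none of whose groups was discarded, a contradiction.

Hence the hypothesis of Lemma \ref{lem:criterion} holds on the remaining groups. This gives an optimal code of distance $h+2=d$ for every $k\le q^{1+1/s^2}$, and completes the proof. \qed

\subsection{Proof of part (ii) of Theorem \ref{thm:main}}
\begin{proof}
Let $P_1,\dots,P_m$ be the $m=q(q-1)/2$ monic irreducible quadratic polynomials over $\F_q$. Take $r=1$ and $U_i=\F_q$ in \eqref{eq:L}. Choose $h=d-2\le q$ distinct points $y_1,\dots,y_h\in\F_q$, and put
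\[
\pi_\kappa(\bu)=\sum_{i=1}^m\frac{u_{i1}}{P_i(y_\kappa)}.
\]
If $\bu$ has $t\ge1$ nonzero groups, then $\wt(\bu)=2t$. The rational function $\sum_iu_{i1}/P_i$ is nonzero because the $P_i$ are pairwise coprime. Written over the product of the $t$ relevant quadratics, its numerator has degree at most $2t-2$. So at most $\wt(\bu)-2$ of the maps $\pi_\kappa$ vanish at $\bu$, and Lemma \ref{lem:criterion} gives the required codes.

Conversely, let $C$ be an optimal code with information locality $1$. The $i$th information symbol is a function of one other coordinate $\sigma(i)$. This function takes all $q$ values, so it is a bijection. Hence coordinate $\sigma(i)$ is in turn a bijective function of the $i$th information symbol. The information symbols take their values independently of each other. It follows that no $\sigma(i)$ is an information symbol and that $\sigma$ is injective. Thus $C$ has pyramid shape, and Lemma \ref{lem:upper} gives both bounds.
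\end{proof}

\subsection{Linear codes with several local parities}
The construction in part (ii) extends to any locality if the groups carry enough parities. A linear code has {\it information locality $(r,\delta)$} if each information symbol lies in a set of at most $r+\delta-1$ coordinates on which the projection of the code has distance at least $\delta$. By \cite{PKLK12}, such a code satisfies
\begin{equation}\label{eq:delta}
d\le n-k+1-\left(\left\lceil\frac kr\right\rceil-1\right)(\delta-1).
\end{equation}

\begin{theorem}\label{thm:delta}
Let $r\ge1$, $\delta\ge\max\{2,2r-1\}$ and $\delta\le d\le q-r+1$. Then there is an explicit $\F_q$-linear code with information locality $(r,\delta)$, distance $d$ and length $\Omega_{r,\delta}(q^{\delta-r+1})$ that meets \eqref{eq:delta} with equality.
\end{theorem}
\begin{proof}
Put $e=\delta-r+1$, so that $e\ge\max\{2,r\}$. Let $P_1,\dots,P_m$ be the monic irreducible polynomials of degree $e$ over $\F_q$. Then $m=\Omega_e(q^e)$. Choose disjoint sets $S,T\subseteq\F_q$ with $|S|=r+\delta-1$ and $|T|=d-\delta$. A message is a tuple $(g_1,\dots,g_m)$ of polynomials of degree less than $r$. Its codeword lists the values of each $g_i$ on $S$, followed by the values of $f=\sum_ig_i/P_i$ on $T$. The values of each $g_i$ at $r$ fixed points of $S$ serve as information symbols. So the code has dimension $mr$ and information locality $(r,\delta)$, and the right side of \eqref{eq:delta} equals $d$.

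Suppose that exactly $t\ge1$ of the $g_i$ are nonzero. If $t=1$, the nonzero polynomial has at most $r-1$ zeros in $S\cup T$, and the codeword has weight at least $d$. Now let $t\ge2$. Since $\deg g_i<e$, the function $f$ is nonzero, and its numerator has degree at most $(t-1)e+r-1$. Each nonzero $g_i$ has at least $\delta$ nonzero values on $S$. The weight is therefore at least
\[
t\delta+(d-\delta)-(t-1)e-(r-1)=d+(t-2)(r-1)\ge d.\qedhere
\]
\end{proof}

\end{document}
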